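# Exponential quantum sensitivity with nearest-neighbour interacting probes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferromagnetic interactions protect a spin sensor from thermal relaxation. The sensitivity is known to grow exponentially with the number of spins $N$ if the total coupling of each spin grows in proportion to $N$. We show that nearest-neighbour couplings of fixed strength suffice, provided that a static field cancels the spin frequency and the readout is a parity measurement. At any nonzero temperature below the Curie point, a $d$-dimensional probe of side $L$, with $d\ge2$, stays within a constant factor of the Heisenberg limit for a time $\exp(cL^{d-1})$. On expander graphs at low temperature this time is $\exp(cN)$. No control is applied during sensing. The proof treats the full spin-boson Hamiltonian at a small but size-independent bath coupling, without a Born, Markov or rotating wave approximation. In the Markovian limit we prove matching upper bounds and show that a product input state attains them. In two dimensions the optimal exponent is then exactly Onsager's surface tension.

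## I. Introduction

The precision of a frequency measurement depends on how many probes are available and on how long they remain coherent. This is true of atomic clocks, magnetometers and most other quantum sensors [1, 2]. If a total time $T$ yields a root-mean-squared error $\delta\omega$, the figure of merit is the sensitivity $S=1/[T(\delta\omega)^2]$. Runs of duration $t$ give at most $Nt$ with $N$ independent spins, and at most $S_{\rm HL}=N^2t$, the Heisenberg limit, with entangled ones. Thermal relaxation caps the useful value of $t$.

Dooley, Hanks, Nakayama, Munro and Nemoto [3] showed that ferromagnetic Ising couplings raise this cap. Their sensitivity scales as $Ne^{\beta\mathcal J}$, where $\beta$ is the inverse temperature and $\mathcal J$ is the sum of the couplings of one spin. Exponential growth therefore needs $\mathcal J\propto N$, that is, an interaction energy of order $N^2$. For bounded $\mathcal J$ their sensitivity is linear in $N$. Their derivation uses a Born-Markov master equation.

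Other routes to long sensing times rely on error correction [4, 5]. For bit-flip noise this can now be done fault-tolerantly [6, 7], and Conlon *et al.* [7] obtain Heisenberg scaling for a time exponential in $N$ with an actively corrected repetition code. Engineered dissipation can replace the syndrome measurements [8, 9], although the general finite-rate guarantee of Ref. [9] requires noise that commutes with the signal. Measuring a Gibbs state needs no control, but its Fisher information is at most $\beta^2N^2/4$ however long one waits [10].

Here we obtain exponentially long Heisenberg scaling from bounded static couplings and the ambient bath alone. We keep the Hamiltonian of Ref. [3] and add one resource, a static field that cancels the spin frequency. For an $L\times L$ nearest-neighbour lattice below its Curie point we prove

$$S\ \ge\ (m_*-\epsilon)^2N^2t\qquad\text{for all }t\le e^{(\tau-\epsilon)L},$$

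where $m_*$ is the spontaneous magnetization and $\tau$ is the surface tension. The conditions are given at Eq. (20).

Three ideas behind the scheme are known. An ordered Ising magnet passively protects a stored qubit from bit flips [11]. States of definite parity are good probes of a field that is odd under parity [12]. Noise transverse to the signal is less harmful than noise parallel to it [13]. A sensor must also accumulate phase coherently while a finite fraction of its spins is flipped and entangled with the bath, and this is what we establish.

The Results section first sets out the model and the scheme. We then bound the sensitivity by two equilibrium quantities, compare these with their classical values, and derive upper bounds for a Markovian bath. Examples follow, including the power-law chain of Ref. [3], and the Discussion lists the limitations. The longer proofs are in the Supplementary Information (SI).

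## II. Results

### A. Model

We set $\hbar=1$ and write $X_i,Z_i$ for the Pauli operators of spin $i$. The Hamiltonian is

$$H_\omega=H_I+\frac{\omega}{2}M+\sum_{i,k}\Omega_ka^\dagger_{i,k}a_{i,k}+\sum_iX_iE_i,\tag{1}$$

$$H_I=-\frac12\sum_{i<j}J_{ij}Z_iZ_j,\qquad M=\sum_iZ_i,\qquad E_i=\sum_k\lambda_k(a_{i,k}+a_{i,k}^\dagger).$$

This is the model of Ref. [3] with a single cluster. We read $\omega=\omega_s-\omega_c$ as the detuning between the unknown spin frequency $\omega_s$ and a known compensation $\omega_c$.

Unless stated otherwise, $J_{ij}=J>0$ on the edges of a graph of maximum degree $z$, and $J_{ij}=0$ elsewhere. We put $\mathcal J=zJ$ and $K=\beta J/2$. None of $J$, $z$, $\beta$ depends on $N$.

Each bath has finitely many modes. Our bounds depend on the modes only through

$$\Lambda=\sum_k\frac{\lambda_k^2}{\Omega_k},\qquad C_0=\sum_k\lambda_k^2\coth\frac{\beta\Omega_k}{2}.\tag{2}$$

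They are therefore uniform in any continuum limit that keeps these two numbers bounded, such as an Ohmic bath with a cutoff.

The parity $P=\prod_iX_i$ satisfies

$$PH_\omega P=H_{-\omega}.\tag{3}$$

At zero detuning it is conserved, however many spins the bath flips.

### B. Frequency estimation scheme

The scheme has four steps.

(i) *Preparation.* Probe and bath start in their joint equilibrium state $\rho\propto e^{-\beta H_0}$, and $P$ is measured projectively.

(ii) *Sensing.* The system evolves under $H_\omega$ for a time $t$.

(iii) *Readout.* Each $X_i$ is measured. The product of the outcomes is the final parity, which differs from the initial one with probability $p$.

(iv) *Repetition.* The experiment is run $T/t$ times.

For many repetitions the sensitivity is $S=F/t$, where $F=(\partial_\omega p)^2/[p(1-p)]$ is the Fisher information. As in Ref. [3], preparation and readout are ideal and their duration is not counted. The operating point is specified by $\theta=|\omega|Nt$. Section II F 3 shows how to reach it from an arbitrary prior interval.

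### C. Calculating the sensitivity

Let $U_\omega=e^{iH_0t}e^{-iH_\omega t}$ and $O(s)=e^{iH_0s}Oe^{-iH_0s}$. We use the Hilbert-Schmidt norm and inner product. Since $[P,\rho]=0$, Eq. (3) gives

$$1-2p={\rm Tr}[\rho Pe^{iH_\omega t}Pe^{-iH_\omega t}]={\rm Tr}[\rho\,U_{-\omega}^\dagger U_\omega].$$

Equivalently,

$$p=\|\psi\|^2,\qquad \psi=\tfrac12(U_\omega-U_{-\omega})\sqrt\rho .\tag{4}$$

The Dyson series reads $\psi=\sum_{n\ \rm odd}\omega^n\psi_n$, with

$$\psi_1=-\frac i2\int_0^tM(s)\sqrt\rho\,ds,\qquad\|\psi_n\|\le\frac{(Nt/2)^n}{n!}.$$

As $p$ is even in $\omega$, take $\omega>0$. We have $\partial_\omega\|\psi\|={\rm Re}\langle\psi,\partial_\omega\psi\rangle/\|\psi\|$, so

$$\begin{aligned}\partial_\omega\sqrt p&\ge\|\psi_1\|-\|\psi/\omega-\psi_1\|-\|\partial_\omega\psi-\psi/\omega\|\\&\ge\|\psi_1\|-\tfrac12Nt\,[\cosh(\theta/2)-1].\end{aligned}\tag{5}$$

We use this only when the last line is positive, which also guarantees $\psi\ne0$.

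To bound $\|\psi_1\|$, choose a function $g(\sigma)\in[-1,1]$ of the $Z$-basis configuration $\sigma$, regarded as a diagonal operator. We call $g$ a pointer, because it will indicate which way the magnet is polarized. Let $\nabla_ig$ be its change when spin $i$ is flipped. Define a magnetization and a decay rate by

$$m=\frac1N{\rm Tr}[\rho\,gM],\qquad\Gamma=\sum_i{\rm Tr}\big[\rho\,|E_i|\,|\nabla_ig|\big].\tag{6}$$

In SI 1 we prove that, for all $s\ge0$,

$$\|g(s)\sqrt\rho-\sqrt\rho\,g\|^2\le\Gamma\,(2s+\beta/2).\tag{7}$$

This is a bottleneck estimate, related in spirit to those of Ref. [14].

Stationarity gives $\langle g(s)\sqrt\rho,M(s)\sqrt\rho\rangle=Nm$. Since $\|\sqrt\rho\,g\|\le1$ and $\|M(s)\sqrt\rho\|\le N$, it follows that

$$2\|\psi_1\|\ge{\rm Re}\int_0^t\langle\sqrt\rho\,g,M(s)\sqrt\rho\rangle\,ds\ge Nt\Big[m-\sqrt{\Gamma(2t+\beta/2)}\Big].$$

Finally, $F=4(\partial_\omega\sqrt p)^2/(1-p)$. We conclude that

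$$\sqrt F\ \ge\ 2\,\partial_{|\omega|}\sqrt p\ \ge\ Nt\Big[m-\sqrt{\Gamma(2t+\beta/2)}-\big(\cosh\tfrac\theta2-1\big)\Big]\tag{8}$$

whenever the bracket is positive. This holds for any couplings, any bath strength and any pointer. Heisenberg scaling thus lasts for a time of order $m^2/\Gamma$, and both $m$ and $\Gamma$ are equilibrium averages.

### D. Calculating the decay rate

Let $\mu(\sigma)={\rm Tr}[\rho\,|\sigma\rangle\langle\sigma|]$ be the spin distribution in the joint equilibrium state, and write $\mu(\cdot)$ also for averages. In SI 2 we show that

$$\Gamma\le E_*\,b,\qquad b=\sum_i\mu(|\nabla_ig|),\qquad E_*^2=e^{\beta(\mathcal J+\Lambda)}(C_0+4\Lambda^2).\tag{9}$$

Only flips that change the pointer contribute to $b$. In the decay rate of Ref. [3], every flip contributes.

The distribution $\mu$ differs from the classical Ising distribution $\pi\propto e^{-\beta H_I}$ by an extensive perturbation. We control the difference with the random-cluster representation [15]. Let $\phi_K$ be the distribution on sets $A$ of open edges with weight $(e^{2K}-1)^{|A|}2^{k(A)}$, where $k(A)$ counts the connected clusters. Giving each cluster an independent uniform sign produces $\pi$.

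Suppose that

$$x\equiv e^{\beta\mathcal J}(e^{\beta\Lambda}-1)\le\frac1{9z}.\tag{10}$$

We prove in SI 3 that $\mu$ also arises by giving independent uniform signs to the clusters of a random edge set. The distribution $\phi$ of that set obeys

$$\phi_{K_-}\preceq\phi\preceq\phi_{K_+},\qquad e^{2K_\pm}-1=(e^{2K}-1)\Big(\frac{1+3x}{1-3x}\Big)^{\pm2}.\tag{11}$$

Here $\preceq$ means that the averages of all increasing functions of $A$ are ordered. Neither Eq. (10) nor $K_\pm$ involves $N$, and $K_\pm\to K$ as $\Lambda\to0$.

### E. Calculating the optimal sensitivity for a Markovian bath

An upper bound on $S$ requires a bath that really relaxes the spins. For this purpose we take the Davies weak-coupling limit [16], with $\omega$ at most of the order of the relaxation rates. The spin state $\varrho$ then obeys

$$\dot\varrho=-i\big[H_I+H_{\rm LS}+\tfrac\omega2M,\varrho\big]+\sum_{i,\nu}\gamma(\nu)\Big(A_{i\nu}\varrho A_{i\nu}^\dagger-\tfrac12\{A_{i\nu}^\dagger A_{i\nu},\varrho\}\Big).\tag{12}$$

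Here $A_{i\nu}=X_i\Pi_{i\nu}$, and $\Pi_{i\nu}$ projects on the configurations in which flipping spin $i$ lowers $H_I$ by $\nu$. The Lamb shift $H_{\rm LS}$ is diagonal and commutes with $P$.

In this subsection the couplings are arbitrary, subject to $\sum_j|J_{ij}|\le\mathcal J$. We take an Ohmic bath, $\gamma(\nu)\propto\nu/(1-e^{-\beta\nu})$, so the rates lie between positive constants $\gamma_{\min}$ and $\gamma_{\max}$.

The populations follow a classical single-spin-flip (Glauber) process $\sigma_s$, reversible with respect to $\pi$. Let $t_{\rm rel}$ be its inverse spectral gap, and let $\Phi=\int_0^tM(\sigma_s)\,ds$. We show in SI 5 that

$$\Big(\frac{\sin\theta}{\theta}\Big)^2\,\mathbb E\Phi^2\ \le\ F\ \le\ \mathbb E\Phi^2 ,\tag{13}$$

where the process starts from the populations of the input state. The upper bound holds for every input and every final measurement, with noiseless ancillas allowed. The lower bound holds for parity readout of any input with $P=+1$, for $0<\theta<\pi$.

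Now evaluate $m>0$ and $b$ with $\mu=\pi$. In SI 6 we derive three bounds.

(i) For ferromagnetic couplings and the Greenberger-Horne-Zeilinger (GHZ) input of Ref. [3],

$$\sqrt{\mathbb E\Phi^2}\ge Nt\,(m-\gamma_{\max}bt/2).\tag{14}$$

(ii) Put $t_1=t_{\rm rel}\ln(2/\pi_{\min})$, with $\pi_{\min}=\min_\sigma\pi(\sigma)$. For any input, including the product state $|+\rangle^{\otimes N}$,

$$\frac{\mathbb E\Phi^2}{t}\ge\frac{m^2N^2}{16\gamma_{\max}b}\qquad\text{if }\ t\ge2t_1+2t_{\rm rel}+\frac{16\gamma_{\max}b\,t_1^2}{m^2}.\tag{15}$$

(iii) Let $S_{\rm opt}$ be the supremum of $F/t$ under Eq. (12) over inputs, final measurements, $t$ and $\omega$. Then

$$S_{\rm opt}\le N^2t_{\rm rel}\,[2+\ln(1/\pi_{\min})]=O(N^3t_{\rm rel}).\tag{16}$$

Moreover, for any numbering of the spins,

$$t_{\rm rel}\le\frac{Ne^{2\beta W}}{\gamma_{\min}},\qquad W=\max_k\sum_{i\le k<j}|J_{ij}|.\tag{17}$$

### F. Example: a 2-d spin lattice

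Consider $N=L^2$ spins on a square lattice with open boundaries. The classical model orders for $K>K_c=\frac12\ln(1+\sqrt2)$. Its spontaneous magnetization and dimensionless surface tension are [17]

$$m_*(K)=[1-\sinh^{-4}(2K)]^{1/8},\qquad\tau(K)=2K+\ln\tanh K.\tag{18}$$

Let $B$ be the central square left after removing a margin of width $\lceil\sqrt L\rceil$. Set $g=+1$ if paths of up spins cross $B$ both horizontally and vertically. Set $g=-1$ if down spins do so, and $g=0$ otherwise. The first two cases exclude each other, because a horizontal and a vertical crossing must meet.

If Eq. (10) holds and $K_->K_c$, then SI 4 gives

$$m\ge m_*(K_-)-o(1),\qquad b\le e^{-\tau(K_-)L+O(\sqrt L)}.\tag{19}$$

#### 1. Sensitivity vs. sensing time

Inserting Eqs. (9) and (19) into Eq. (8), and using $K_-\to K$ as $\Lambda\to0$, gives our main result.

*Fix $\beta$ and $J$ with $K>K_c$, a number $0<\epsilon<m_*(K)$, and an upper bound on $C_0$. There are positive constants $\Lambda_0,\theta_0,L_0$ such that, for every bath with $\Lambda\le\Lambda_0$ and every $L\ge L_0$, the exact dynamics of Eq. (1) gives*

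$$S\ \ge\ [m_*(K)-\epsilon]^2N^2t\qquad\text{for }\ 0<t\le e^{[\tau(K)-\epsilon]L},\quad0<\theta\le\theta_0 .\tag{20}$$

For instance, $\beta J=2$ gives $m_*\approx0.999$ and $\tau\approx1.73$. On the same lattice, the sensitivity of Ref. [3] is $O(N)$ and its optimal sensing time decreases as $1/N$.

#### 2. Sensitivity vs. inverse temperature

The Glauber relaxation time of this lattice is $e^{\tau(K)L+o(L)}$ for $K>K_c$ [18], and is at most polynomial in $L$ for $K\le K_c$ [19]. The choice of reversible rates does not matter, since rates bounded above and below give comparable spectral gaps.

Equations (13), (15), (16) and (19), the last with $\Lambda=0$, now yield

$$S_{\rm opt}=\begin{cases}e^{\tau(K)L+o(L)},&K>K_c,\\ O(L^{C})\ \text{for some constant }C,&K\le K_c.\end{cases}\tag{21}$$

For a Markovian bath, therefore, neither the temperature range nor the exponent in Eq. (20) can be improved.

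By Eq. (14), a GHZ input shows Heisenberg scaling over the whole time window of Eq. (20). By Eq. (15), the product state $|+\rangle^{\otimes N}$ also attains the optimal exponent, at a sensing time $e^{\tau L+o(L)}$. That experiment is an ordinary Ramsey sequence, with single-spin preparation and single-spin measurements.

#### 3. Sensitivity vs. detuning

Equation (20) requires $|\omega|\le\theta_0/(Nt)$. This accuracy need not be known in advance. It can be reached by the following search, whose repetition schedule is borrowed from robust phase estimation [20].

Suppose that $m-\sqrt{\Gamma(2t+\beta/2)}\ge m_0>0$ for $t\le t_*$, and define $\theta_1>0$ by $\cosh(\theta_1/2)=1+m_0/2$. Equation (8) then gives $\partial_{|\omega|}\sqrt p\ge m_0Nt/4$ for $\theta\le\theta_1$.

Given an interval of width $w$ containing $\omega_s$, choose $t=\theta_1/(Nw)$. Make $n$ runs with $\omega_c$ at each end of the interval. Discard the third of the interval next to the end that gave more parity changes, breaking ties arbitrarily.

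A mistake is possible only if $\omega_s$ lies in an outer third. The two values of $|\omega|$ then differ by at least $w/3$, so the two probabilities differ by at least $\Delta=(m_0\theta_1/12)^2$. By Hoeffding's inequality, a mistake has probability at most $e^{-n\Delta^2/2}$.

Number the rounds $j=0,1,\dots$ backwards from the last one, so that $w_j=(3/2)^jw_0$ and $t_j=(2/3)^jt_0$. Use $n_j=(j+1)n_0$, with $n_0=\lceil2\ln3/\Delta^2\rceil$, and output any point of the final interval. A first mistake in round $j$ causes an error of at most $w_j$. Hence

$$(\delta\omega)^2\le w_0^2\Big[1+\sum_j(9/4)^j3^{-j-1}\Big]\le\tfrac73w_0^2,\qquad T=\sum_j2n_jt_j\le18n_0t_0 .$$

Whenever $t_0\le t_*$, we obtain

$$\delta\omega\le\frac{28\,n_0\theta_1}{NT},\tag{22}$$

uniformly over a prior interval of any finite width. This is Heisenberg scaling in the *total* time, up to exponentially large $T$, for an explicit estimator under the exact dynamics. The estimator needs no calibration of $p(\omega)$. For a fixed prior interval it uses only polynomially many runs in $N$.

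The compensation cannot simply be omitted. Suppose that the Davies limit is taken around a fixed detuning $\omega_0$, with $2\omega_0/J$ not an integer. The energy given to the bath then reveals the direction of each flip. We show in SI 5 that, for every input and final measurement,

$$S\le N\Big/\min_{|\nu|\le\mathcal J+|\omega_0|}\gamma(\nu).\tag{23}$$

This is an instance of the general obstruction of Ref. [5]. It shows that the linear scaling found in Ref. [3] for nearest-neighbour couplings is the best possible at a generic uncompensated frequency.

### G. Example: higher dimensions and expander graphs

From now on we take $g={\rm sgn}\,M$. Then $m=\mu(|M|)/N$ and $b\le2N\mu(|M|\le2)$.

Consider first a cube of side $L$ in $d\ge3$ dimensions, and let $K_c$ and $m_*$ refer to that lattice. We use Pisztora's theorem [21] in the following form. For $K>K_c$ and $\epsilon>0$, there are $\ell,c>0$ such that, for large $L$ and with $\phi_K$-probability at least $1-e^{-cL^{d-1}}$:

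- the largest cluster has between $(m_*-\epsilon)N$ and $(m_*+\epsilon)N$ sites;
- all other clusters of diameter at least $\ell$ have at most $\epsilon N$ sites in total.

The validity of this theorem for all $K>K_c$, and the continuity of $m_*$ there, follow from Ref. [22].

Choose $\Lambda$ so small that Eq. (10) holds, $K_->K_c$ and $m_*(K_+)-m_*(K_-)\le\epsilon$. By Eq. (11), outside a $\phi$-probability $2e^{-cL^{d-1}}$, the largest cluster has at least $[m_*(K_-)-\epsilon]N$ sites, and the clusters of diameter at least $\ell$ together have at most $[m_*(K_+)+2\epsilon]N$ sites.

The large clusters other than the largest therefore contribute at most $4\epsilon N$ to $|M|$. By Hoeffding's inequality, the small clusters contribute at most $\epsilon N$, except with probability exponentially small in $N$. Thus $|M|\ge[m_*(K_-)-6\epsilon]N$ outside a probability $e^{-c'L^{d-1}}$.

For small $\epsilon$, Eq. (8) gives $S\ge{\rm const}\times N^2t$ up to $t=\exp(c''L^{d-1})$. Since $W=O(L^{d-1})$, the Markovian optimum is $S_{\rm opt}=\exp[\Theta(L^{d-1})]$.

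Next, consider a bounded-degree expander [23]. In such a graph every set of $n\le N/2$ sites has at least $an$ outgoing edges, for a constant $a>0$.

If no cluster has more than $2N/3$ sites, some union of clusters has between $N/3$ and $N/2$ sites. All of its outgoing edges are closed, and there are at least $aN/3$ of them. Under $\phi_{K_-}$, each edge is closed with conditional probability at most $1-\tanh K_-$. A union bound over sets of sites gives

$$\mu(|M|<N/3)\le\big[2(1-\tanh K_-)^{a/3}\big]^N .$$

At a sufficiently low fixed temperature and small fixed $\Lambda$, Eq. (8) therefore gives Heisenberg scaling up to $t=e^{cN}$. The fully exponential sensitivity of Ref. [3] is thus available with $O(N)$ couplings of fixed strength in place of $N(N-1)/2$.

### H. Example: a 1-d power-law chain

Finally, take the couplings $J_{ij}=J|i-j|^{-\alpha}$ studied in Ref. [3], on an open chain with a Markovian bath. For $\alpha>1$, $\mathcal J$ is bounded and the sensitivity obtained there is $O(N)$.

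Here $W\le J\sum_{n<N}n^{1-\alpha}$. By Eqs. (16) and (17), $S_{\rm opt}$ is at most polynomial for $\alpha\ge2$, and at most $\exp[O(N^{2-\alpha})]$ for $1<\alpha<2$.

The second bound is attained at low temperature. Let $\pi'$ be the Ising distribution with couplings $J_{ij}-JN^{-\alpha}/2\ge J_{ij}/2$. Dyson's finite-volume bound, with the Griffiths inequalities, gives $\pi(M^2)\ge\pi'(M^2)\ge cN^2$ for $1<\alpha<2$ and large enough $\beta J$ [24]. In particular, $m\ge c$.

We have $\pi\propto\pi'e^{uM^2}$, with $u=\beta JN^{-\alpha}/8$. Jensen's inequality gives

$$\pi(|M|\le2)\le\frac{e^{4u}}{\pi'(e^{uM^2})}\le e^{4u-cuN^2}.$$

Equations (13) and (15) now yield $S_{\rm opt}=\exp[\Theta(N^{2-\alpha})]$. A product input state again achieves this scaling.

## III. Discussion

In Ref. [3], interactions help by making every spin flip rare, which requires an ever larger energy per spin. At zero detuning the bath may flip spins freely, because it conserves parity. The useful sensing time is then set by reversals of the whole magnet, and bounded local couplings make these exponentially slow. Unlike the schemes of Refs. [6–9], ours uses no syndrome measurements, recovery operations or engineered dissipation, and its main bound assumes no master equation or stochastic error model.

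The result has limits. As in Ref. [3], the spins share one frequency and the bath couples only to $X_i$. Independent Markovian dephasing along $Z$ would restore $S=O(N)$ for any scheme [5]. The compensating field is assumed to be stable, and we do not treat faulty preparation or readout, as Refs. [6, 7] do. Our sufficient condition on $\Lambda$ is independent of $N$, but it tightens near the Curie point and at very low temperature.

For the exact dynamics we assume an equilibrium initial state and do not bound the time needed to prepare it. The upper bounds, the results for GHZ and product inputs, and the result for the power-law chain are proved only in the Markovian limit. Extending them to fixed bath coupling remains open.

## Supplementary Information

The interaction in Eq. (1) is infinitesimally bounded relative to the bath Hamiltonian, and spin operators preserve the domain of the latter. The commutators and thermal traces below are therefore well defined.

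### SI 1. Motion of the pointer

Denote the left side of Eq. (7) by

$$D(s)=2\,{\rm Tr}[\rho g^2]-2\,{\rm Tr}[g\sqrt\rho\,g(s)\sqrt\rho].$$

We have $i[H_0,g]=\sum_lI_l$, where $I_l=iE_l[X_l,g]$ is Hermitian and $|I_l|=|E_l||\nabla_lg|$. Splitting $I_l$ into its positive and negative parts shows that $\|\sqrt\rho\,I_l\sqrt\rho\|_1\le{\rm Tr}[\rho|I_l|]$. Since $g(-s)$ has operator norm at most one,

$$|D'(s)|=2\Big|\sum_l{\rm Tr}[g(-s)\sqrt\rho\,I_l\sqrt\rho]\Big|\le2\Gamma .$$

To bound $D(0)$, work in the eigenbasis of $H_0$, in which $\rho$ has eigenvalues $\rho_n$. The inequality $(\sqrt y-\sqrt{y'})^2\le\frac14(y-y')\ln(y/y')$ gives

$$D(0)=\sum_{n,n'}|g_{nn'}|^2(\sqrt{\rho_n}-\sqrt{\rho_{n'}})^2\le\frac\beta4{\rm Tr}\big(\rho\,[g,[H_0,g]]\big).$$

Now $[g,[H_0,g]]=-\sum_lE_lX_l(\nabla_lg)^2$. The three factors in each term commute, and $|\nabla_lg|\le2$. Thus $D(0)\le\beta\Gamma/2$, which proves Eq. (7).

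### SI 2. Imaginary-time expansion

Expand $e^{-\beta H_0}$ in powers of $\sum_iX_iE_i$, take the diagonal element in $\sigma$, and trace out the baths. Spin $i$ follows a path $\sigma_i\eta_i(u)$, $0\le u\le\beta$. The function $\eta_i=\pm1$ starts at $+1$ and has an even number of flips. We obtain

$$\mu(\sigma)\propto\int\prod_iq(d\eta_i)\prod_{e=\{i,j\}}e^{Kc_e\sigma_i\sigma_j},\qquad c_e=\frac1\beta\int_0^\beta\eta_i\eta_j\,du\in[-1,1].\tag{S1}$$

By Wick's theorem, the weight $q$ of a path is a sum over pairings of its flip times. A pair with separation $u$ contributes

$$G(u)=\sum_k\lambda_k^2\frac{\cosh[\Omega_k(\beta/2-|u|)]}{\sinh(\beta\Omega_k/2)}\ge0.$$

Note that $G(0)=C_0$ and $\int_0^\beta G=2\Lambda$. The measure $q$ is positive, gives weight $1$ to the constant path, and has total mass $\exp(\frac12\iint G)=e^{\beta\Lambda}$. In particular, the expansion converges absolutely.

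Inserting $E_i^2$ in the trace changes only the measure at site $i$. By Wick's theorem, the new measure is positive and has mass $e^{\beta\Lambda}(C_0+4\Lambda^2)$. Replacing $\eta_i$ by the constant path changes the product over edges by a factor of at most $e^{2Kz}=e^{\beta\mathcal J}$. The terms of Eq. (S1) with constant $\eta_i$ sum to at most $\mu(\sigma)$. Therefore

$${\rm Tr}[\rho E_i^2|\sigma\rangle\langle\sigma|]\le E_*^2\,\mu(\sigma).$$

The Cauchy-Schwarz inequality gives ${\rm Tr}[\rho|E_i|\,|\sigma\rangle\langle\sigma|]\le E_*\mu(\sigma)$, and Eq. (9) follows.

### SI 3. Random-cluster comparison

Substitute $e^{Kc\sigma_i\sigma_j}=e^{-Kc}+2\sinh(Kc)\,\delta_{\sigma_i\sigma_j}$ in Eq. (S1). With $v=e^{2K}-1$,

$$\mu(\sigma)\propto\sum_Av^{|A|}\,\Xi_A\prod_{\{i,j\}\in A}\delta_{\sigma_i\sigma_j},\qquad\Xi_A=\int\prod_iq(d\eta_i)\prod_ey_e .$$

Here $y_e=\sinh(Kc_e)/\sinh K$ for $e\in A$, and $y_e=e^{K(1-c_e)}$ otherwise. We always have $|y_e|\le e^{2K}$, and $y_e=1$ if both endpoints have constant paths. Since $y_e$ can be negative, we must show that $\Xi_A>0$. We use the standard inductive method for polymer models [25].

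Fix $A$. Let $\Xi(U)$ be the same integral with the paths outside a set of sites $U$ held constant, so that $\Xi(\emptyset)=1$. We claim that

$$\Big|\frac{\Xi(U)}{\Xi(U\setminus i)}-1\Big|\le3x\qquad\text{for all }i\in U.\tag{S2}$$

Sort the terms by the connected component $Y\ni i$ of sites with nonconstant paths. If $\bar Y$ denotes $Y$ together with its neighbours, then

$$\Xi(U)=\Xi(U\setminus i)+\sum_{Y}\zeta(Y)\,\Xi(U\setminus\bar Y).$$

The factor $\zeta(Y)$ is the integral, over nonconstant paths on $Y$, of the product of the $y_e$ on edges touching $Y$. It satisfies

$$|\zeta(Y)|\le[(e^{\beta\Lambda}-1)e^{2Kz}]^{|Y|}=x^{|Y|}.$$

Assume Eq. (S2) for smaller sets. Since $|\bar Y\setminus i|\le z|Y|$, Eq. (10) gives

$$0<\frac{\Xi(U\setminus\bar Y)}{\Xi(U\setminus i)}\le(1-3x)^{-z|Y|}\le(3/2)^{|Y|}.$$

At most $(ez)^{n-1}$ connected sets of $n$ sites contain $i$, where $e$ is Euler's number [26]. The left side of Eq. (S2) is therefore at most

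$$\sum_{n\ge1}(ez)^{n-1}(3x/2)^n\le\frac{3x/2}{1-e/6}\le3x .$$

This closes the induction and shows that $\Xi_A>0$. Hence $\phi(A)\propto v^{|A|}\Xi_A2^{k(A)}$ is a probability distribution, and random cluster signs produce $\mu$.

Now consider one edge. If both of its endpoints are removed from $U$, the integral no longer depends on whether that edge is open. Applying Eq. (S2) twice for each state of the edge, we see that opening it multiplies $\Xi_A$ by a factor in $[\kappa^{-1},\kappa]$, where $\kappa=[(1+3x)/(1-3x)]^2$.

Given all other edges, the odds that this edge is open thus lie between those for $\phi_{K_-}$ and $\phi_{K_+}$. The latter odds are $\kappa^{\pm1}v$ if the endpoints are otherwise connected, and $\kappa^{\pm1}v/2$ if not, so they increase with the other edges. Holley's criterion [27] gives Eq. (11).

### SI 4. Crossings of the square lattice

Write $r=\lceil\sqrt L\rceil$ and $\tau_-=\tau(K_-)$. Let $\phi_\infty$ be the random-cluster measure on $\mathbb Z^2$ at $K_->K_c$. Its dual describes a high-temperature Ising model. We use three standard facts.

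(a) A site lies in an infinite open cluster with probability $m_*(K_-)$ [15].

(b) Two dual sites at sup-norm distance $\ell$ are connected with probability at most $e^{-\tau_-\ell}$ [17, 28].

(c) For any boundary condition on a box of radius $\ell$, a dual path joins its centre to its boundary with probability at most $Ce^{-c\ell}$ [29].

*Removing the boundary.* Let $\mathcal A$ be a decreasing event that depends only on edges of $B$. Let $\mathcal O$ be the event that an open circuit in the margin surrounds $B$.

If $\mathcal O$ fails, a dual path crosses the margin. It passes one of $O(L)$ sites in the middle of the margin and travels a distance $r/4$ from there. By (c), $\phi_{K_-}(\mathcal O\,|\,\mathcal A)=1-o(1)$.

Given the outermost such circuit, the measure inside it is wired, so it dominates $\phi_\infty$. Thus $\phi_{K_-}(\mathcal A\cap\mathcal O)\le\phi_\infty(\mathcal A)$. Uniformly in $\mathcal A$, we obtain

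$$\phi(\mathcal A)\le\phi_{K_-}(\mathcal A)\le[1+o(1)]\,\phi_\infty(\mathcal A).\tag{S3}$$

*Bound on $b$.* If $B$ lacks an open crossing in one direction, it has a dual crossing in the other. By (b) and Eq. (S3), this has $\phi_{K_-}$-probability at most $CL^2e^{-\tau_-(L-2r)}$.

Suppose that $B$ has open crossings in both directions that avoid site $i$. They meet, so they carry the same sign, and $\nabla_ig=0$.

The absence of such a pair of crossings is a decreasing event that does not involve the edges at $i$. Given this event, those edges are all closed with $\phi_{K_-}$-probability at least $e^{-8K_-}$, and then $B$ lacks a crossing altogether. Hence

$$b\le2Ne^{8K_-}CL^2e^{-\tau_-(L-2r)},$$

which is the second part of Eq. (19).

*Bound on $m$.* If $B$ has open crossings in both directions, they all belong to one cluster $\mathcal C$, and $g$ is the sign of that cluster. Otherwise put $\mathcal C=\emptyset$. The other clusters have independent signs, so

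$$Nm\ge\phi(|\mathcal C|)-N\phi(\mathcal C=\emptyset).$$

The last term is $o(N)$ by the estimate above.

Let $i\in B$ be more than $r$ from the boundary of $B$. Consider the four strips of width $r$ that span $B$ and have $i$ on a long side. Suppose that each strip has a lengthwise open crossing, and that $i$ has an open path to sup-norm distance $r$. This path crosses one of the strips the short way, so $i\in\mathcal C$.

By (a), (b) and Eq. (S3), these conditions fail with $\phi$-probability at most $1-m_*(K_-)+o(1)$. Such sites $i$ make up a fraction $1-o(1)$ of the lattice. This proves the first part of Eq. (19).

### SI 5. Fisher information in the Markovian limit

Unravel Eq. (12) by the record $\xi$ of jump times and labels $(i,\nu)$. The associated Kraus operator acts as

$$V_\xi|\sigma\rangle=\sqrt{{\rm Pr}_\sigma(\xi)}\;e^{-i\chi-i\omega\Phi/2}\,|\sigma_t\rangle .$$

Here ${\rm Pr}_\sigma$ is the probability density of the Glauber trajectory from $\sigma$, and the phase $\chi$ is independent of $\omega$. For fixed $\xi$, distinct initial configurations have distinct final configurations.

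For any real function $\hat\Phi(\xi)$, multiplying $V_\xi$ by $e^{i\omega\hat\Phi(\xi)/2}$ leaves the channel unchanged. Purify the input and keep the record, to obtain a pure state $\Psi$. Any measurement on part of $\Psi$ has $F\le4\|\partial_\omega\Psi\|^2$ [30]. Therefore

$$F\le\mathbb E(\Phi-\hat\Phi)^2.\tag{S4}$$

The choice $\hat\Phi=0$ gives the upper bound in Eq. (13).

Reversing all spins preserves ${\rm Pr}_\sigma(\xi)$ and $\chi$, and changes the sign of $\Phi$. Thus

$$V_\xi^\dagger PV_\xi|\sigma\rangle={\rm Pr}_\sigma(\xi)\,e^{-i\omega\Phi}P|\sigma\rangle.$$

For an input with $P=+1$ this gives $p=\mathbb E\sin^2(\omega\Phi/2)$. Since $|\omega\Phi|\le\theta<\pi$,

$$p\le\frac{\omega^2}{4}\mathbb E\Phi^2,\qquad|\partial_\omega p|\ge\frac{|\omega|}{2}\,\frac{\sin\theta}{\theta}\,\mathbb E\Phi^2 .$$

The lower bound in Eq. (13) follows from $F\ge(\partial_\omega p)^2/p$.

For Eq. (23), the jump operators and rates are those of $H_I+\omega_0M/2$, and the estimated parameter is the small deviation from $\omega_0$. Equation (S4) still holds. A flip of spin $i$ releases an energy $\nu\in\omega_0\sigma_i+J\mathbb Z$. As $2\omega_0/J$ is not an integer, $\nu$ determines the value $\sigma_i$ before the flip.

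We may therefore choose $\hat\Phi=\sum_{\rm jumps}\sigma_i/\gamma(\nu)$. The compensator of this jump process is $\Phi$, so $\hat\Phi-\Phi$ is a martingale. Writing $\gamma_i(\sigma)$ for the flip rate of spin $i$, its variance is

$$\mathbb E\int_0^t\sum_i\frac{ds}{\gamma_i(\sigma_s)}\le\frac{Nt}{\min\gamma}.$$

This proves Eq. (23).

### SI 6. Bounds on the Glauber process

Let $Q$ be the generator, and let $\mathcal D(h)=\frac12\sum_i\pi\big(\gamma_i(\nabla_ih)^2\big)$ be its Dirichlet form. Then $\pi(|Qg|)\le\gamma_{\max}b$ and $\mathcal D(g)\le\gamma_{\max}b$. Also $\pi(M)=0$.

*Equation (14).* For ferromagnetic couplings the process is monotone, because $\gamma(\nu)$ is increasing. Hence $|e^{sQ}M|$ is largest at the all-up configuration. Starting from there,

$$\mathbb E_\uparrow M(\sigma_s)\ge\pi(g\,e^{sQ}M)=\pi(M\,e^{sQ}g)\ge N(m-s\gamma_{\max}b).$$

For the GHZ input, symmetry gives $\mathbb E\Phi^2=\mathbb E_\uparrow\Phi^2\ge(\mathbb E_\uparrow\Phi)^2$. Integrating over $s$ gives the claim.

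*Equation (15).* Expand $M$ in orthonormal eigenfunctions of $-Q$, with coefficients $M_k$ and eigenvalues $\varepsilon_k\ge1/t_{\rm rel}$. Over a stationary interval of length $u\ge2t_{\rm rel}$, the second moment of $\int M\,ds$ is

$$\sum_k2M_k^2\,\frac{\varepsilon_ku-1+e^{-\varepsilon_ku}}{\varepsilon_k^2}\ \ge\ u\sum_k\frac{M_k^2}{\varepsilon_k}\ \ge\ u\,\frac{\pi(gM)^2}{\mathcal D(g)} .$$

The last step is the Cauchy-Schwarz inequality.

From any initial state, the distribution at time $t_1$ is at least $(1-e^{-t_1/t_{\rm rel}}/\pi_{\min})\,\pi=\pi/2$. The interval $[0,t_1]$ contributes at most $Nt_1$ to $|\Phi|$. Hence

$$\sqrt{\mathbb E\Phi^2}\ge Nm\sqrt{\frac{t-t_1}{2\gamma_{\max}b}}-Nt_1 .$$

Under the condition on $t$ in Eq. (15), the right side is at least $Nm\sqrt{t/(16\gamma_{\max}b)}$.

*Equation (16).* By the Markov property,

$$\mathbb E\Phi^2\le2Nt\int_0^\infty\|e^{uQ}M\|_\infty\,du.$$

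Insert $\|e^{uQ}M\|_\infty\le N\min\{1,\pi_{\min}^{-1/2}e^{-u/t_{\rm rel}}\}$ and integrate. The final estimate in Eq. (16) uses $\ln(1/\pi_{\min})\le N(\ln2+\beta\mathcal J/2)$.

*Equation (17).* This is the known cut-width bound [31], which we recall in our normalization. Given $\sigma$ and $\sigma'$, exchange their first $k$ spins to obtain $\sigma^{(k)}$ and $\sigma'^{(k)}$. The exchange is a bijection on pairs, and it changes their total energy by at most $2W$. Thus

$$\pi(\sigma)\pi(\sigma')\le e^{2\beta W}\pi(\sigma^{(k)})\pi(\sigma'^{(k)}).$$

Telescope $h(\sigma')-h(\sigma)$ along $\sigma^{(0)},\dots,\sigma^{(N)}$ and apply the Cauchy-Schwarz inequality. This gives

$${\rm Var}_\pi h\le\frac N2e^{2\beta W}\sum_k\pi\big((\nabla_kh)^2\big)\le\frac{Ne^{2\beta W}}{\gamma_{\min}}\mathcal D(h)$$

for every $h$, which is Eq. (17).
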